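# Norms on parametrised noncommutative motives over arbitrary atomic orbital bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal T$ be an atomic orbital category. We show that $\mathcal T$-parametrised noncommutative motives, additive or localising, admit distributive multiplicative norms if and only if $\mathcal T$-spectra do. In that case Hilman's pointwise and normed motives coincide, and both connective and nonconnective algebraic K-theory are lax $\mathcal T$-symmetric monoidal. These conclusions were known for orbit categories of finite 2-groups by work of Hilman, and of all finite groups by work of Hilman–Ramzi. Along the way, we prove that every finitary 2-functor which is polynomial on functor categories preserves motivic equivalences, and we prove an assembly theorem for colimits indexed by dependent products.

## 1 Introduction

Blumberg, Gepner and Tabuada [BGT] showed that algebraic K-theory is corepresented in a category of noncommutative motives. One can therefore produce multiplicative structure on K-theory by producing it on motives. In equivariant homotopy theory, the structure one wants includes the multiplicative norms. These make sense for categories parametrised over any atomic orbital category $\mathcal T$, the basic example being the orbit category $\mathcal O_G$ of a finite group.

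In this generality, Hilman [Hil] introduced the $\mathcal T$-category $\underline{\mathrm{Cat}}^{\mathrm{perf}}$ of perfect-stable categories and the $\mathcal T$-category $\underline{\mathrm{NMot}}^{\mathrm{pw}}$ of *pointwise motives*. To speak of norms, he imposed two hypotheses on $\mathcal T$.

* **(SI)** *Spectral idempotence* [Hil, Hyp. 2.2.17]: the $\mathcal T$-category $\underline{\mathrm{Sp}}$ is idempotent for the norms on presentable $\mathcal T$-categories.
* **(NF)** *Norm finiteness* [Hil, Hyp. 4.2.1]: the resulting norms on presentable-stable categories restrict to $\underline{\mathrm{Cat}}^{\mathrm{perf}}$.

Under these hypotheses he defined *normed motives* and a comparison functor
$$\Psi\colon \underline{\mathrm{NMot}}^{\mathrm{pw}}\longrightarrow \underline{\mathrm{NMot}}^{\mathrm{nm}}.$$
His main theorem says that $\Psi$ is an equivalence for $\mathcal T=\mathcal O_G$ with $G$ a finite 2-group, and the case of general $\mathcal T$ is left open in [Hil, Obs. 4.2.19]. Hilman and Ramzi [HR] have since treated all finite groups, and also the localising motives $\underline{\mathrm{NMot}}^{\mathrm{loc}}$. The aim of this paper is to settle the question for every $\mathcal T$.

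**Convention:** "Category" means $\infty$-category, and "2-category" means $(\infty,2)$-category. Parametrised invariants are required to preserve finite indexed sums; see Remark 5.1.3.

### The main result

**Theorem A** (See Corollaries 2.2.5 and 5.2.4 and Theorem 5.3.2). *For a small atomic orbital category $\mathcal T$, the following are equivalent.*

1. *$\mathcal T$ satisfies* (SI).
2. *$\underline{\mathrm{Sp}}$ admits a distributive $\mathcal T$-symmetric monoidal structure.*
3. *$\underline{\mathrm{NMot}}^{\mathrm{pw}}$ admits such a structure.*
4. *$\underline{\mathrm{NMot}}^{\mathrm{loc}}$ admits such a structure.*

*If these hold, then* (NF) *holds, $\Psi$ is an equivalence, and the functors from $\underline{\mathrm{Cat}}^{\mathrm{perf}}$ to both categories of motives are $\mathcal T$-symmetric monoidal. Consequently, connective and nonconnective K-theory refine to lax $\mathcal T$-symmetric monoidal functors, and induce functors*
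$$\mathrm{CAlg}_{\mathcal T}(\underline{\mathrm{Cat}}^{\mathrm{perf}})\longrightarrow \mathrm{CAlg}_{\mathcal T}(\underline{\mathrm{Sp}}).$$

Thus K-theory has norms as soon as its target has distributive norms. The theorem reduces the problem to (SI), which is a question about spectra alone. We do not classify the bases satisfying (SI), but we record two families of them.

**Corollary B** (See §5.4). *The conclusions of Theorem A hold for the category of finite orbits of any profinite group, and for any finite lattice.*

### Polynomiality and assembly

The proofs for finite groups analyse equivariant cubes by induction on subgroups. A general base admits no such induction, and we use the 2-functoriality of the norm instead. Call a 2-functor on compactly generated stable categories *polynomial* if, for some $d$, it is $d$-excisive on all categories of colimit-preserving functors. Under (SI), all norms are polynomial.

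**Theorem C** (See Theorem 3.3.1). *Over any atomic orbital bases, a polynomial 2-functor which preserves filtered colimits of perfect-stable categories preserves motivic equivalences.*

There is a second difficulty, which does not arise for groups. The norm along $f$ turns a sum indexed by a finite $\mathcal T$-set $J$ into a colimit indexed by the dependent product $f_*J$. For groups, $f_*J$ is again a finite $\mathcal T$-set. In general it is only a presheaf, and the definition of an additive invariant says nothing about colimits of this shape.

**Theorem D** (See Theorem 4.2.3). *Under* (SI), *additive invariants commute with colimits indexed by dependent products of finite $\mathcal T$-sets.*

The proof rests on Swan's theorem about projective modules over integral group rings.

**Relation to other work.** The closest earlier work is [HR]. For finite groups, it proves the conclusions of Theorem A and the case of Theorem C given by the norms. Its method combines isotropy separation with the description of motives as a Dwyer–Kan localisation from [RSW]. We use neither, so we also obtain a new proof in that case. Norms on connective equivariant K-theory were constructed in [EH, CHLL] from the polynomial functoriality of [BGMN].

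We rely on Nardin [Nar17] and Hilman–Juran–Stewart [HJS] for norms of presentable categories. The latter paper also verifies (SI) and (NF) for finite groups.

Several of our tools are classical. That polynomial functors act on $\mathrm K_0$ goes back to Dold [Dol]; see also [BGMN]. The resolution in §3.2 is Waldhausen's relative $S_\bullet$-construction [Wal], and our use of adjoints to its face maps is in the spirit of Dyckerhoff [Dyc]. The argument of §4.2 is a form of Swan–Dress induction. The construction of THH in §5.3 is that of [HSS], which was used for finite groups in [HR].

**Outline of paper.** In §2 we show that norms are polynomial and that (SI) implies (NF). We prove Theorem C in §3 and Theorem D in §4. In §5 we apply these sections to motives and prove Theorem A and Corollary B.

## 2 Norms of parametrised stable categories

We fix notation and recall the necessary foundations in §2.1. In §2.2 we extract the finiteness properties implied by spectral idempotence.

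### 2.1 Basic setup

**Notation 2.1.1.** Objects of $\mathcal T$ are called *orbits*, and the letters $V,W$ always denote orbits. We write $\mathrm{Fin}_{\mathcal T}\subseteq\mathrm{PSh}(\mathcal T)$ for the finite $\mathcal T$-sets, that is, the finite coproducts of orbits.

For a presheaf $X$, the category $\mathcal T_{/X}$ is again atomic orbital, and "over $X$" means parametrised over it. We write $\mathrm{Sp}_X$, $\mathrm{Cat}^{\mathrm{perf}}_X$ and $\mathrm{Pr}^{\mathrm{st}}_X$ for the categories of spectra, perfect-stable categories and presentable-stable categories over $X$. Stability includes parametrised semiadditivity. Each of these categories is the limit of its values on the orbits over $X$. Restriction $z^*$ along any map of presheaves has a left adjoint $z_!$ satisfying base change.

We write $\widehat C$ for the fibrewise Ind-completion of $C$, and $\mathbf 1$ for $\underline{\mathrm{Sp}}^{\omega}$. We put $\mathrm{PSh}^{\mathrm{st}}(J)=\underline{\mathrm{PSh}}(J)\otimes\underline{\mathrm{Sp}}$. For $f\colon U\to V$ in $\mathrm{Fin}_{\mathcal T}$ and a category $J$ over $U$, the dependent product is given by $(f_*J)(W)=J(U\times_VW)$.

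**Recollections 2.1.2.**

1. The $\mathcal T$-category $\underline{\mathrm{Cat}}^{\mathrm{perf}}$ is $\mathcal T$-semiadditive and compactly generated. Its fibrewise limits and colimits are computed orbit by orbit, so Karoubi sequences are detected orbit by orbit. Ind-completion preserves parametrised colimits, and identifies $\underline{\mathrm{Cat}}^{\mathrm{perf}}$ with the compactly generated objects of $\underline{\mathrm{Pr}}^{\mathrm{st}}$ and the morphisms preserving compact objects [Hil, §2.5].

2. The functor $\underline{\mathrm{Sp}}\otimes-$ is a smashing localisation of $\underline{\mathrm{Pr}}^L$ onto $\underline{\mathrm{Pr}}^{\mathrm{st}}$ [Hil, Prop. 2.2.19].

3. $\mathrm{Sp}_X$ is the category of spectral Mackey functors on $\mathcal T_{/X}$ [Nar16, CLL]. It is compactly generated by the objects $w_!\mathbb S$ for $w\colon W\to X$. The mapping spectra between these are connective. Their $\pi_0$ are the morphism groups of the *Burnside category*, which are free abelian on the isomorphism classes of spans whose apex is an orbit.

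4. For $W\to V$, the functor $\mathrm{Map}_V(W,-)$ preserves pullbacks and coproducts, so it acts on spans. It induces a colimit-preserving functor $\Phi^W\colon\mathrm{Sp}_V\to\mathrm{Sp}$ with $\Phi^W\Sigma^\infty_+Y\simeq\Sigma^\infty_+\mathrm{Map}_V(W,Y)$ for every presheaf $Y$ over $V$.

**Recollections 2.1.3** (Distributivity). Let $f\colon U\to V$ be a map in $\mathrm{Fin}_{\mathcal T}$. A functor $G\colon f_*\mathcal C\to\mathcal D$ over $V$ is *distributive* if the canonical map
$$\operatorname{colim}_{f_*J}\,(G\circ f_*\partial)\longrightarrow G(\operatorname{colim}_J\partial)$$
is an equivalence for every small parametrised diagram $\partial\colon J\to\mathcal C$, and likewise after every base change $W\to V$.

By [HJS, Thms. A and B], following [Nar17], $\underline{\mathrm{Pr}}^L$ is $\mathcal T$-symmetric monoidal and the norm $f_\otimes\mathcal C$ receives the universal distributive functor from $f_*\mathcal C$. The functor $f_\otimes$ is itself distributive. Moreover, $f_\otimes\underline{\mathrm{PSh}}(J)\simeq\underline{\mathrm{PSh}}(f_*J)$ naturally in $J$ [Hil, Cor. 2.2.20].

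**Definition 2.1.4.** A map $f\colon U\to V$ in $\mathrm{Fin}_{\mathcal T}$ is *spectrally idempotent* if $\underline{\mathrm{Sp}}_V\to\underline{\mathrm{Sp}}_V\otimes f_\otimes\underline{\mathrm{Sp}}_U$ is an equivalence. This property is stable under base change, and (SI) says that every map has it. Fold maps always have it, by Recollections 2.1.2(2).

The *degree* of $f$ is the supremum, over all $W\to V$, of the number of orbits of $U\times_VW$. We say that $\mathcal T$ *has finite degree* if every such $f$ does.

**Lemma 2.1.5.** *Suppose that $\mathcal T$ has a final object.*

1. *$\mathcal T$ is a 1-category with finite hom sets in which every endomorphism is invertible. The diagonal of a finite $\mathcal T$-set is the inclusion of a summand.*
2. *The functors $\Phi^W$ are jointly faithful on the Burnside category.*
3. *If $\mathcal T$ has finite degree, then it is a filtered union of essentially finite full subcategories $\mathcal T_\alpha$ for which $\mathrm{Fin}_{\mathcal T_\alpha}\subseteq\mathrm{Fin}_{\mathcal T}$ is closed under pullbacks.*

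*Proof.* (1) By atomicity, the sections of a map $Z\to W$ in $\mathrm{Fin}_{\mathcal T}$ correspond to the orbits of $Z$ which map to $W$ by an equivalence. Hence diagonals are summand inclusions. Taking $Z=Y\times W$ shows that $\mathrm{Map}(W,Y)$ is a finite set, of size at most the degree of $Y\to *$.

The equaliser of two maps out of an orbit is now either empty or the whole orbit. So every map of orbits is an epimorphism, and the finite monoid $\mathrm{End}(W)$ is a group.

(2) Write a nonzero morphism from $Y$ to $Y'$ as $\sum n_i[Z_i]$, where $n_i\ne0$ and the $Z_i$ are pairwise nonisomorphic orbits over $Y\times Y'$. By (1), some $Z_i$ maps to no other $Z_j$ over $Y\times Y'$. Applying $\Phi^{Z_i}$ gives an integer matrix with the nonzero entry $n_i\,|\mathrm{Aut}_{Y\times Y'}(Z_i)|$.

(3) For a finite $\mathcal T$-set $Y$, let $\mathcal T_Y$ consist of the orbits occurring in the powers $Y^n$. These subcategories form a filtered family with union $\mathcal T$. By (1), fibre products are summands of products, which gives closure under pullbacks.

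If $W\subseteq Y^n$ and $n$ exceeds the degree of $Y\to*$, then two of the projections agree on $W$. So $W$ already occurs in $Y^{n-1}$. Hence $\mathcal T_Y$ is essentially finite. ∎

### 2.2 Norms as polynomial 2-functors

**Lemma 2.2.1.** *A distributive functor $G\colon f_*\mathcal C\to\mathcal D$ preserves fibrewise sifted colimits. If $f$ has degree at most $d$, then $G$ sends strongly cocartesian $(d+1)$-cubes in each fibre to cocartesian cubes.*

*Proof.* For a constant category $J$, the fibres of $f_*J$ are finite powers $J^m$, with $m$ at most the degree of $f$. If $J$ is sifted, then the diagonal $J\to f_*J$ is fibrewise cofinal, hence cofinal [Sha, Thm. 6.7]. This proves the first claim.

Let $Q$ be a strongly cocartesian cube indexed by the subsets of a set $I$ with $|I|=d+1$. Let $J_S$ be the poset of subsets of $S$ with at most one element. Then $Q(S)\simeq\operatorname{colim}_{J_S}Q$, so
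$$G(Q(S))\simeq\operatorname{colim}_{f_*J_S}(G\circ f_*Q)$$
naturally in $S$. It therefore suffices to show that $\operatorname{colim}_{S\subsetneq I}J_S^m\to J_I^m$ is an equivalence for $m\le d$.

The last vertex of a simplex of $J_I^m$ involves at most $m$ elements of $I$. Hence the nerves of the $J_S^m$ with $S\subsetneq I$ cover the nerve of $J_I^m$. Since $J_S^m\cap J_{S'}^m=J_{S\cap S'}^m$, this union is a homotopy colimit in the Joyal model structure. ∎

**Definition 2.2.2.** Let $\mathbf C_X\subseteq\mathrm{Pr}^{\mathrm{st}}_X$ be the full sub-2-category of compactly generated objects. Its 1-morphisms are all functors preserving parametrised colimits. A 2-functor $N\colon\mathbf C_X\to\mathbf C_{X'}$ is *polynomial of degree at most $d$* if each functor
$$\mathrm{Fun}^L_X(\mathcal C,\mathcal D)\longrightarrow\mathrm{Fun}^L_{X'}(N\mathcal C,N\mathcal D)$$
is $d$-excisive. Here $X$ and $X'$ may be presheaves on different bases.

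Parametrised right adjoints preserve finite indexed sums, by semiadditivity. So a 1-morphism is a left adjoint in $\mathbf C_X$ exactly when it preserves compact objects. Every 2-functor therefore restricts to a functor $\mathrm{Cat}^{\mathrm{perf}}_X\to\mathrm{Cat}^{\mathrm{perf}}_{X'}$, which we also denote by $N$.

**Construction 2.2.3.** For $\mathcal C\in\mathrm{Pr}^{\mathrm{st}}_U$, put $N_f\mathcal C=\underline{\mathrm{Sp}}\otimes f_\otimes\mathcal C$, with its distributive functor $\nu\colon f_*\mathcal C\to N_f\mathcal C$.

For $\mathcal D\in\mathrm{Pr}^{\mathrm{st}}_V$, restriction along $\nu$ identifies $\mathrm{Fun}^L_V(N_f\mathcal C,\mathcal D)$ with the category of distributive functors $f_*\mathcal C\to\mathcal D$. To see this, apply the universal property to all $\mathcal D^{\Delta^n}$. By the 2-categorical Yoneda lemma, $N_f$ is thus a 2-functor $\mathrm{Pr}^{\mathrm{st}}_U\to\mathrm{Pr}^{\mathrm{st}}_V$, and $N_f(\varphi)\circ\nu\simeq\nu\circ f_*\varphi$ naturally in $\varphi$.

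**Proposition 2.2.4.** *Let $f\colon U\to V$ be spectrally idempotent.*

1. *$N_f$ restricts to a 2-functor $\mathbf C_U\to\mathbf C_V$, and to a distributive functor $f_*\underline{\mathrm{Cat}}^{\mathrm{perf}}_U\to\underline{\mathrm{Cat}}^{\mathrm{perf}}_V$.*
2. *$f$ has finite degree, and $N_f$ is polynomial.*
3. *For every $q\colon J\to U$ in $\mathrm{Fin}_{\mathcal T}$, the unit of $\mathrm{Sp}_{f_*J}$ is compact.*

*Proof.* By assumption $N_f\underline{\mathrm{Sp}}\simeq\underline{\mathrm{Sp}}$, with $\nu(\mathbb S)\simeq\mathbb S$.

(1) Let $\mathcal C\in\mathbf C_U$. A compact object $x\in\mathcal C(U)$ is classified by a left adjoint 1-morphism $\underline{\mathrm{Sp}}\to\mathcal C$. Its image under $N_f$ is a left adjoint 1-morphism classifying $\nu(x)$. Hence $\nu(x)$ is compact, and the same holds after base change.

Let $\mathcal D\subseteq N_f\mathcal C$ be generated by these compact objects under parametrised colimits and desuspension. Since $\nu$ preserves filtered colimits, it lands in $\mathcal D$. By the universal property, the inclusion of $\mathcal D$ has a section. So $\mathcal D=N_f\mathcal C$, and this category is compactly generated. Distributivity follows from Recollections 2.1.2(1), 2.1.2(2) and 2.1.3.

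(2) By the proof of (1), the object $\nu(\Sigma^\infty_+S^1)\simeq\Sigma^\infty_+f_*S^1$ is compact. Its image under $\Phi^W$ is $\Sigma^\infty_+(S^1)^m$, where $m$ is the number of orbits of $U\times_VW$.

For any compact $M$, the homology of $\Phi^WM$ vanishes above a bound independent of $W$. Indeed, this holds for the generators and passes to the thick subcategory they generate. So $m$ is bounded, say by $d$.

The evaluation functors at the objects $\nu(x)$, over all $W\to V$, are exact and jointly conservative on $\mathrm{Fun}^L_V(N_f\mathcal C,N_f\mathcal C')$. Since $N_f(\varphi)(\nu x)\simeq\nu(\varphi x)$, Lemma 2.2.1 shows that $N_f$ is polynomial of degree at most $d$.

(3) The 1-morphism $q_!\colon\mathrm{PSh}^{\mathrm{st}}(J)\to\underline{\mathrm{Sp}}$ has a right adjoint $q^*$, which preserves compact objects because $J$ is a finite $\mathcal T$-set. Write $\pi\colon f_*J\to V$ for the projection.

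By Recollections 2.1.3 and the symmetric monoidality of $f_\otimes$, we have $N_f(q_!)\simeq\pi_!$. Passing to right adjoints gives $N_f(q^*)\simeq\pi^*$. Hence $\pi^*$ preserves compact objects, and $\pi^*\mathbb S$ is compact. ∎

**Corollary 2.2.5.** *If $\mathcal T$ satisfies* (SI), *then it has finite degree and satisfies* (NF). ∎

## 3 Polynomial 2-functors and Karoubi sequences

Fix a polynomial 2-functor $N\colon\mathbf C_X\to\mathbf C_{X'}$ of degree at most $d$. We study its effect on split Karoubi sequences in §3.1, and on all Karoubi sequences in §3.2. Theorem C follows in §3.3.

### 3.1 Split Karoubi sequences

**Recollections 3.1.1.** Let $E$ be a functor from $\mathrm{Cat}^{\mathrm{perf}}_X$ to a cocomplete stable category, with $E(0)\simeq0$. It is *additive* if it sends split Karoubi sequences to cofibre sequences, and *localising* if it does so for all Karoubi sequences. It is *finitary* if it preserves filtered colimits.

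If $E$ is additive, then $\varphi\mapsto E(\varphi)$ defines a homomorphism
$$\mathrm K_0(\mathrm{Fun}^{\mathrm{ex}}_X(C,D))\longrightarrow\pi_0\mathrm{Map}(EC,ED),$$
and $E$ sends right-split Karoubi sequences to cofibre sequences [Hil, Lem. 4.1.12, Rmk. 4.1.13].

For a split Karoubi sequence $A\xrightarrow{i}B\xrightarrow{p}C$, write $r$ and $j$ for the right adjoints of $i$ and $p$. A functor preserving finite sums is additive exactly when it inverts all the maps $(r,p)\colon B\to A\times C$.

**Proposition 3.1.2.** *If $E$ is additive on $\mathrm{Cat}^{\mathrm{perf}}_{X'}$, then $EN$ inverts $(r,p)$ for every split Karoubi sequence over $X$.*

*Proof.* Let $\varphi'\to\varphi\to\varphi''$ be a cofibre sequence of exact functors. Consider the strongly cocartesian cube generated by $d+1$ copies of $\varphi\to\varphi''$. Its value at $S\neq\emptyset$ is equivalent to $\varphi''\oplus(\Sigma\varphi')^{\oplus(|S|-1)}$. Since $N$ sends it to a cocartesian cube, in $\mathrm K_0$ we have
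$$[N\varphi]=\sum_{S\ne\emptyset}(-1)^{|S|-1}\big[N\big(\varphi''\oplus(\Sigma\varphi')^{\oplus(|S|-1)}\big)\big].$$
The right side depends only on $\varphi'$ and $\varphi''$. Hence $EN(\varphi)\simeq EN(\varphi'\oplus\varphi'')$.

Now consider $i\oplus j\colon A\times C\to B$. Its two composites with $(r,p)$ are $\mathrm{id}_{A\times C}$ and $ir\oplus jp$. The cofibre sequence $ir\to\mathrm{id}_B\to jp$ shows that $EN$ sends both to identities. ∎

### 3.2 Simplicial descent

**Construction 3.2.1.** For a Karoubi sequence $A\to B\xrightarrow{p}C$, define an augmented simplicial object by
$$B_n=\mathrm{Fun}([n],B)\times_{\mathrm{Fun}([n],C)}C,\qquad n\ge-1.$$
Thus $B_{-1}=C$. For $n\geq 0$, the category $B_n$ consists of the strings $b_0\to\dots\to b_n$ of maps inverted by $p$.

For any augmented simplicial object $Y_\bullet$, the face $d_0$ is a map $Y_{\bullet+1}\to Y_\bullet$ of augmented simplicial objects. We write $Y'_\bullet$ for its kernel, whose faces are $d'_i=d_{i+1}$. The décalage $Y_{\bullet+1}$ is split, so every functor sends it to a colimit diagram.

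**Lemma 3.2.2.** *An additive functor $E$ is localising if and only if $|EB_\bullet|\to EC$ is an equivalence for every Karoubi sequence.*

*Proof.* The kernel $B'_\bullet$ is constant at $A$. The sequence $A\to B_{n+1}\to B_n$ is the given one for $n=-1$. For $n\geq0$ it is a right-split Karoubi sequence, because $d_0$ has the fully faithful right adjoint $s_0$. Realising gives a cofibre sequence $EA\to EB\to|EB_\bullet|$ which maps to the sequence $EA\to EB\to EC$. ∎

The next definition isolates a property of $B_\bullet$ which every 2-functor preserves.

**Definition 3.2.3.** Let $Y_\bullet$ be an augmented simplicial perfect-stable category. For $0\le i\le n$, write $r_i$ for the right adjoint of $d_i\colon\widehat Y_n\to\widehat Y_{n-1}$. We call $Y_\bullet$ *reflective* if:

* (a) each counit $d_ir_i\to\mathrm{id}$ is an equivalence;
* (b) $r_i$ preserves compact objects for $i<n$;
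* (c) $d_kr_i\simeq r_{i-1}d_k$ for $k<i$.

**Lemma 3.2.4.** *If $Y_\bullet$ is reflective, then $Y'_n\to Y_{n+1}\to Y_n$ is a Karoubi sequence for all $n\ge-1$, and $Y'_\bullet$ is reflective.*

*Proof.* We argue orbit by orbit. By (a), the first claim amounts to saying that the kernel of $d_0\colon\widehat Y_{n+1}\to\widehat Y_n$ is generated by $Y'_n$.

For $n\ge0$, the functor $x\mapsto\mathrm{fib}(x\to r_0d_0x)$ is a retraction onto this kernel. It preserves colimits, and it preserves compact objects by (b). This gives the claim.

For $n=-1$, let $x\in\widehat Y_0$ satisfy $d_0x\simeq0$. By (c) we have $d_0r_1x\simeq r_0d_0x\simeq0$. So $r_1x$ lies in $\widehat{Y'_0}$, by the case $n=0$. Since $d_1$ maps $Y'_0$ into $Y'_{-1}$, the object $x\simeq d_1r_1x$ lies in $\widehat{Y'_{-1}}$.

Finally, (c) shows that $r_{i+1}$ preserves the kernels of $d_0$. It therefore restricts to the right adjoint of $d'_i$, and $Y'_\bullet$ inherits (a), (b) and (c). ∎

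**Proposition 3.2.5.** *If $E$ is localising on $\mathrm{Cat}^{\mathrm{perf}}_{X'}$, then $|EN(B_\bullet)|\to EN(C)$ is an equivalence for every Karoubi sequence over $X$.*

*Proof.* We first show that $B_\bullet$ is reflective. For $n\ge0$, consider the strings in $\mathrm{Fun}([n],\widehat B)=\mathrm{Ind}\,\mathrm{Fun}([n],B)$ which are inverted by $p$. They are generated by the constant strings and the strings in $\widehat A$, so they form $\widehat B_n$.

Let $j\colon\widehat C\to\widehat B$ be the fully faithful right adjoint of $p$. It preserves colimits. Appending $b_{n+1}=jpb_n$ identifies $\widehat B_n$ with the category of strings
$$b_0\to\dots\to b_n\to b_{n+1}$$
which are inverted by $p$ and have $b_{n+1}\in j\widehat C$. This description also holds for $n=-1$, and colimits in it are computed termwise.

Monotone maps preserving the last element act on these categories by precomposition, and inequalities between such maps give natural transformations. The face $d_i$ omits $b_i$. Its right adjoint repeats the $i$-th term, and for $i<n$ this is the Ind-extension of a degeneracy of $B_\bullet$. Conditions (a)–(c) follow from the simplicial identities. Hence $Y_\bullet=N(B_\bullet)$ is also reflective.

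Next we claim that
$$\bigcap_{i=0}^d\ker(d_i\colon Y_m\to Y_{m-1})=0\qquad\text{for all }m\ge d.\tag{1}$$
For $S\subseteq\{0,\dots,d\}$, define $\sigma_S\colon[m+1]\to[m+1]$ by $\sigma_S(i)=i+1$ for $i\in S$, and $\sigma_S(i)=i$ otherwise. These maps are monotone, fix $m+1$, and increase with $S$. So the functors $\sigma_S^*$ form a cube in $\mathrm{Fun}^L_X(\widehat B_m,\widehat B_m)$ whose initial vertex is the identity.

Each term of the string $\sigma_S^*b$ depends on at most one direction of the cube. The cube is therefore strongly cocartesian, and polynomiality gives
$$\mathrm{id}_{\widehat Y_m}\simeq\lim_{S\ne\emptyset}N(\sigma_S^*).$$
For $S\neq\emptyset$, the element $i=\min S$ is not in the image of $\sigma_S$. Thus $\sigma_S^*$ factors through $d_i$, and so does $N(\sigma_S^*)$. An object killed by $d_0,\dots,d_d$ is then killed by every term of the limit. This proves (1).

Let $e(Y)$ be the cofibre of $|EY_\bullet|\to EY_{-1}$. Since the décalage is split, Lemma 3.2.4 gives $e(Y)\simeq\Sigma e(Y')$. Iterating gives $e(Y)\simeq\Sigma^{d+1}e(Y^{(d+1)})$. But $Y^{(d+1)}_n$ is the intersection (1) for $m=n+d+1$, and so it vanishes for all $n\ge-1$. ∎

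### 3.3 Motivic equivalences

A morphism in $\mathrm{Cat}^{\mathrm{perf}}_X$ is a *motivic equivalence* if every finitary localising invariant inverts it.

**Theorem 3.3.1.** *If $N\colon\mathrm{Cat}^{\mathrm{perf}}_X\to\mathrm{Cat}^{\mathrm{perf}}_{X'}$ preserves filtered colimits, then it preserves motivic equivalences.*

*Proof.* Let $E\colon\mathrm{Cat}^{\mathrm{perf}}_{X'}\to\mathcal E$ be finitary and localising. Let $\mathfrak F$ be the class of functors $\mathrm{Cat}^{\mathrm{perf}}_X\to\mathcal E$ which preserve filtered colimits, invert the maps $(r,p)$, and send each $B_\bullet$ to a colimit diagram. Propositions 3.1.2 and 3.2.5 give $EN\in\mathfrak F$. By Lemma 3.2.2, a member of $\mathfrak F$ which preserves finite sums is a finitary localising invariant.

The class $\mathfrak F$ contains the constant functors and is closed under colimits. It is closed under $F\mapsto F(-\oplus D)$, as one sees from the sequences $A\to B\oplus D\to C\oplus D$. Hence the cross effects $\mathrm{cr}_nF$ of any $F\in\mathfrak F$ lie in $\mathfrak F$ in each variable. Their diagonals lie in $\mathfrak F$ too, because the colimits involved are sifted.

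Let $e_S$ be the idempotent of $C_1\oplus\dots\oplus C_n$ which keeps the summands in $S$. The summand $\mathrm{cr}_nF(C_1,\dots,C_n)$ is cut out by the idempotent $\sum_S(-1)^{n-|S|}F(e_S)$. The $e_S$ form a strongly cocartesian cube, so for $n=d+1$ the alternating sum of the classes $[Ne_S]$ vanishes. Thus $\mathrm{cr}_{d+1}(EN)\simeq0$.

We show by induction on $n$ that every $F\in\mathfrak F$ with $\mathrm{cr}_{n+1}F\simeq0$ inverts motivic equivalences. For $n=0$, the functor $F$ is constant.

For $n\ge1$, the functor $\mathrm{cr}_nF$ preserves finite sums in each variable, so it inverts motivic equivalences in each variable. Hence
$$H(C)=\mathrm{cr}_nF(C,\dots,C)_{h\Sigma_n}$$
inverts motivic equivalences, and it lies in $\mathfrak F$. The fold map gives a transformation $H\to F$. On $n$-th cross effects it is the equivalence
$$\Big(\bigoplus_{\sigma\in\Sigma_n}\mathrm{cr}_nF(C_{\sigma1},\dots,C_{\sigma n})\Big)_{h\Sigma_n}\simeq\mathrm{cr}_nF(C_1,\dots,C_n).$$
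The inductive hypothesis applies to its cofibre, and the result follows. ∎

## 4 Assembly for dependent products

In §4.1 we show that, under a compactness assumption, some integral combination of induced classes is a unit in $\mathrm K_0$. We deduce Theorem D from this in §4.2.

### 4.1 The Grothendieck group of Mackey functors

In this subsection, $\mathcal T$ has finite degree and a final object, and $X$ is a presheaf of finite sets.

For $w\colon W\to X$, the finite group $\Gamma_w=\mathrm{Aut}_X(W)$ acts on $w_!\mathbb S$. This gives an additive functor $\iota_w$ from finitely generated projective $\mathbb Z[\Gamma_w]$-modules to the homotopy category of $\mathrm{Sp}_X^\omega$. It sends $\mathbb Z[\Gamma_w]$ to $w_!\mathbb S$.

**Lemma 4.1.1.** *The group $\mathrm K_0(\mathrm{Sp}_X^\omega)$ is generated by the classes $[\iota_wP]$.*

*Proof.* The mapping spectra between the generators are connective. So $\mathrm K_0(\mathrm{Sp}_X^\omega)$ is the Grothendieck group of the idempotent completion of the Burnside category of $\mathcal T_{/X}$ [Bon, Thms. 4.3.2 and 5.3.1]. By Lemma 2.1.5(3), this Burnside category is the filtered union of those of the finite orbital categories $(\mathcal T_\alpha)_{/X}$.

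It thus suffices to prove the corresponding statement for a finite orbital 1-category $\mathcal O$ whose endomorphisms are invertible. We use induction on the number of isomorphism classes of objects.

Let $\Lambda$ be the endomorphism ring of the sum of all orbits in the Burnside category of $\mathcal O$. Choose $W\in\mathcal O$ receiving no noninvertible map, and let $e\in\Lambda$ be the associated idempotent. Then $e\Lambda e=\mathbb Z[\mathrm{Aut}(W)]$. The ideal $\mathfrak a=\Lambda e\Lambda$ is spanned by the spans with apex $W$.

Pullbacks for $\mathcal O\setminus W$ are obtained from those for $\mathcal O$ by discarding the copies of $W$. So $\Lambda/\mathfrak a$ is the corresponding ring for $\mathcal O\setminus W$. By induction, the classes coming from the other orbits generate $\mathrm K_0(\Lambda/\mathfrak a)$.

It remains to consider the kernel of $\mathrm K_0(\Lambda)\to\mathrm K_0(\Lambda/\mathfrak a)$. An element of it has the form $[P]-[Q]$ with $P/\mathfrak aP\cong Q/\mathfrak aQ$. Lift this isomorphism to a map $P\to Q$. Its cokernel $M$ satisfies $M=\mathfrak aM$, so the map extends to a surjection $P\oplus(\Lambda e)^n\to Q$.

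The kernel $P'$ of this surjection is finitely generated projective and satisfies $P'=\mathfrak aP'$. It is therefore a summand of some $(\Lambda e)^m$. Hence $[P]-[Q]=[P']-n[\Lambda e]$ comes from $\mathrm K_0(e\Lambda e)$. ∎

**Fact 4.1.2** (Swan [Swa, §7]). Let $\Gamma$ be a finite group. A finitely generated projective $\mathbb Z[\Gamma]$-module contains a free submodule of finite index prime to any given positive integer.

Let $\mathrm{Sp}^{\mathrm{lc}}_X\subseteq\mathrm{Sp}_X$ consist of the objects whose restriction to every orbit is compact. This is a symmetric monoidal subcategory, so $R_X=\mathrm K_0(\mathrm{Sp}_X^{\mathrm{lc}})$ is a commutative ring. We say that a presheaf $Z$ *has compact unit* if $\mathbb S\in\mathrm{Sp}_Z$ is compact.

**Proposition 4.1.3.** *Suppose that $X$ and all fibre products $W\times_XW'$ have compact unit. Then the objects $w_!\mathbb S$ lie in $\mathrm{Sp}_X^{\mathrm{lc}}$, and some integral combination of their classes is a unit of $R_X$.*

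*Proof.* The restriction of $w_!\mathbb S$ to $W'$ is $z_!\mathbb S$, where $z\colon W\times_XW'\to W'$. It is compact because $z^*$ preserves colimits. Hence $\mathrm{Sp}_X^\omega\subseteq\mathrm{Sp}_X^{\mathrm{lc}}$. By Lemma 4.1.1, $1=[\mathbb S]$ is an integral combination of classes $[\iota_wP]$.

For each such $P$, choose free submodules $F,F'\subseteq P$ of coprime indices $m,m'$. They have the same rank $n$. Let $Q$ and $Q'$ be the cofibres of $\iota_wF\to\iota_wP$ and $\iota_wF'\to\iota_wP$.

There is a map $P\to F$ whose two composites with the inclusion are multiplication by $m$. So $Q[1/m]\simeq0$, and likewise $Q'[1/m']\simeq0$. Thus $Q\otimes Q'\simeq0$, and
$$\big([\iota_wP]-n[w_!\mathbb S]\big)^2=[Q][Q']=0.$$
Therefore $1$ differs from an integral combination of the $[w_!\mathbb S]$ by a nilpotent element. ∎

### 4.2 The assembly theorem

**Definition 4.2.1.** A presheaf $X$ *satisfies assembly* if the map
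$$\operatorname*{colim}_{w\in\mathcal T_{/X}}E(w_!w^*C)\longrightarrow E(C)\tag{2}$$
is an equivalence for every additive $E$ on $\mathrm{Cat}^{\mathrm{perf}}_X$ and every $C$.

Orbits satisfy assembly and have compact unit. Both properties pass to finite coproducts.

Note also that $z_!$ preserves split Karoubi sequences, for every map $z$ of presheaves. Indeed, it preserves cofibre sequences, and it is a 2-functor because $z^*$ commutes with the cotensors $\mathrm{Fun}(I,-)$. Now apply [Hil, Prop. 4.1.3].

**Proposition 4.2.2.** *In the situation of Proposition 4.1.3, suppose that every $W\times_XW'$ satisfies assembly. Then so does $X$.*

*Proof.* Let $\widetilde E(C)$ be the cofibre of (2). It is an additive functor of $C$.

We first show that $\widetilde E(w_!D)\simeq0$ for all $w\colon W\to X$ and $D\in\mathrm{Cat}^{\mathrm{perf}}_W$. For a map of presheaves $z\colon Z\to W$, put $h(Z)=E(w_!z_!z^*D)$. Let $h'$ be the colimit-preserving functor which agrees with $h$ on orbits. The map $h'(Z)\to h(Z)$ is an equivalence whenever $Z$ satisfies assembly.

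By base change, the map (2) for $w_!D$ is
$$\operatorname*{colim}_{W'\in\mathcal T_{/X}}h(W'\times_XW)\longrightarrow h(W).$$
By assumption we may replace $h$ by $h'$. The map is then an equivalence, since $\operatorname{colim}_{W'}W'\times_XW\simeq W$.

Now let $C$ be arbitrary. Tensoring with objects of $\mathrm{Sp}_X^{\mathrm{lc}}$ gives exact endofunctors of $C$. By additivity we obtain a ring homomorphism $R_X\to\pi_0\mathrm{End}(\widetilde E(C))$.

The endofunctor $w_!\mathbb S\otimes-$ of $\underline{\mathrm{Sp}}$ over $X$ factors as
$$\underline{\mathrm{Sp}}\xrightarrow{w^*}\mathrm{PSh}^{\mathrm{st}}(W)\xrightarrow{w_!}\underline{\mathrm{Sp}},$$
and the middle term is the Ind-completion of $w_!\mathbf 1$. Both functors preserve compact objects over every orbit. For the first, this is the assumption that each $W\times_XW'$ has compact unit.

Tensoring with $C$, we see that $w_!\mathbb S\otimes-\colon C\to C$ factors through $w_!\mathbf 1\otimes C\simeq w_!w^*C$. By the first part of the proof, every $[w_!\mathbb S]$ acts as zero on $\widetilde E(C)$. By Proposition 4.1.3, a unit of $R_X$ acts as zero. So $\widetilde E(C)\simeq0$. ∎

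**Theorem 4.2.3.** *Suppose that $\mathcal T$ has finite degree and that $f\colon U\to V$ is spectrally idempotent. Then $f_*J$ satisfies assembly for every $J\to U$ in $\mathrm{Fin}_{\mathcal T}$.*

*Proof.* We may assume that $V$ is final. Put $X=f_*J$. Each $X(W)=\mathrm{Map}_U(U\times W,J)$ is a finite set, and $X$ has compact unit by Proposition 2.2.4(3).

Suppose first that $J\to U$ is a monomorphism. Then so is $X\to V$. Hence $W\times_XW'=W\times W'$ is a finite $\mathcal T$-set, and Proposition 4.2.2 applies.

In general, $W\times_XW'$ is the coproduct, over the orbits $O$ of $W\times W'$, of the equalisers of the two maps $O\rightrightarrows X$. Let $f_O\colon U\times O\to O$ be the base change of $f$. Let $J'\subseteq U\times O$ be the equaliser of the adjoint maps $U\times O\rightrightarrows J$. Then the equaliser of $O\rightrightarrows X$ is $(f_O)_*J'$.

This presheaf has compact unit by Proposition 2.2.4(3), and it satisfies assembly by the first case. So Proposition 4.2.2 applies again. ∎

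## 5 Noncommutative motives and parametrised algebraic K-theory

We recall the two categories of motives in §5.1 and construct their norms in §5.2. In §5.3 we prove the converse implications of Theorem A, and §5.4 contains the examples.

### 5.1 Additive and localising motives

**Notation 5.1.1** (Size). Fix a sufficiently large regular cardinal $\kappa$. The $\kappa$-compact perfect-stable categories are then those whose values are essentially $\kappa$-small. They are preserved by every $N_f$ from Proposition 2.2.4, since these form a small set of functors preserving filtered colimits.

All other constructions in §§3–4 also preserve $\kappa$-smallness. The results there thus apply, with the same proofs, to invariants defined only on $\kappa$-small categories.

From now on we work with $\kappa$-small categories and suppress $\kappa$. Conditions (3) and (4) of Theorem A may be read for any one such $\kappa$. The structures we construct are compatible with enlarging $\kappa$, and pass to the union over all $\kappa$ as in [Hil, Prop. 4.2.16].

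**Construction 5.1.2.** Let $\mathcal P=\mathrm{PSh}^{\mathrm{st}}(\underline{\mathrm{Cat}}^{\mathrm{perf}})$, with stable Yoneda functor $y$. Consider the following restriction-stable classes of morphisms in $\mathcal P$.

* $R_\oplus$ consists of the maps $q_!yC\to y(q_!C)$ for $q\colon J\to W$ in $\mathrm{Fin}_{\mathcal T}$, including $J=\emptyset$.
* $R_{\mathrm{spl}}$ consists of the maps $y(r,p)$ for split Karoubi sequences.
* $R_{\mathrm{loc}}$ consists of the maps $|yB_\bullet|\to yC$ for Karoubi sequences.
* $R_{\mathrm{filt}}$ consists of the maps $\operatorname{colim}yC_i\to y(\operatorname{colim}C_i)$ for $\kappa$-small filtered diagrams.

Let $\underline{\mathrm{NMot}}^{\mathrm{pw}}$ be the presentable-stable localisation of $\mathcal P$ at the first two classes, and $\underline{\mathrm{NMot}}^{\mathrm{loc}}$ the localisation at all four. In either case, write $\lambda$ for the localisation functor and put $\mathcal Z=\lambda y$.

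By Recollections 3.1.1 and Lemma 3.2.2, $\mathcal Z$ is the universal $\mathcal T$-functor to a presentable-stable $\mathcal T$-category which preserves finite indexed sums and is fibrewise additive, respectively finitary and localising.

Under (SI), $\mathcal P$ carries the Day convolution structure. This is a distributive $\mathcal T$-symmetric monoidal structure for which $y$ is $\mathcal T$-symmetric monoidal; see [Hil, Props. 2.2.19 and 4.2.16] and [HJS, Thm. A]. The normed motives $\underline{\mathrm{NMot}}^{\mathrm{nm}}$ are obtained by also inverting all norms of the relations defining pointwise motives. The functor $\Psi$ is the resulting further localisation.

**Remark 5.1.3.** The relations $R_\oplus$ for maps $q$ other than fold maps are not listed in [Hil, Def. 4.2.3], although they are used in the proof of [Hil, Lem. 4.3.3]. They must be included, already for $G=C_2$.

On the one hand, they are forced by the norms. Modulo ordinary sums, the relation for $\mathrm{Ind}_e^GD$ is a summand of the norm of $yD\oplus y\mathbf 1\to y(D\oplus\mathbf 1)$.

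On the other hand, they do not follow from additivity. Consider the $G$-functor which is zero at $G/e$, and which at $G/G$ sends $C$ to the $G$-spectrum with trivial underlying spectrum and geometric fixed points $\mathrm K(C(G/G))$. It is fibrewise additive but does not commute with induction.

The next result needs no hypothesis on $\mathcal T$. As in [HSS, §5], we reduce it to the absolute case by an adjunction.

**Proposition 5.1.4.** *The $\mathcal T$-functor $\underline{\mathrm{map}}(\mathcal Z\mathbf 1,\mathcal Z-)$ sends $C$ to the Mackey functor $W\mapsto\mathrm K(C(W))$. Here $\mathrm K$ is connective K-theory for pointwise motives, and nonconnective K-theory for localising motives.*

*Proof.* Let $\mathcal C$ be a parametrised semiadditive category. By the universal property of parametrised commutative monoids [CLL, §7], the functors $\mathcal C\to\underline{\mathrm{Sp}}$ preserving finite indexed products correspond to certain functors $\int\mathcal C\to\mathrm{Sp}$. These are the functors which preserve fibrewise finite products and invert the maps $(W',w_*c)\to(W,c)$, for $w\colon W\to W'$.

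Over an orbit $V$, the functor $(W,c)\mapsto w_*c$, where $w\colon W\to V$, is right adjoint to the inclusion $\mathcal C(V)\subseteq\int\mathcal C$. So over $V$ the functors above correspond to product-preserving functors $\mathcal C(V)\to\mathrm{Sp}$.

Apply this to $(\underline{\mathrm{Cat}}^{\mathrm{perf}})^{\mathrm{op}}$, noting that $w_!\simeq w_*$ preserves split Karoubi sequences, Karoubi sequences and filtered colimits. We find that $\mathcal Z\colon\mathrm{Cat}^{\mathrm{perf}}_V\to\underline{\mathrm{NMot}}(V)$ is the universal additive, respectively finitary localising, invariant in the unparametrised sense.

The functor $D\mapsto D\otimes\mathbf 1$ from $\mathrm{Cat}^{\mathrm{perf}}$ to $\mathrm{Cat}^{\mathrm{perf}}_V$ is left adjoint to $C\mapsto C(V)$. Both functors preserve split Karoubi sequences, Karoubi sequences and filtered colimits. The adjunction therefore descends to motives, and its counit induces an equivalence
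$$\mathrm{map}(\mathcal Z\mathrm{Sp}^\omega,\mathcal Z(C(V)))\simeq\mathrm{map}_V(\mathcal Z\mathbf 1,\mathcal ZC)$$
which is natural in $(V,C)$.

The left side is $\mathrm K(C(V))$ by [BGT, Thms. 7.13 and 9.8]; for the nonfinitary additive version, see [Hil, Thm. 4.2.15] with trivial base. Both $\mathcal T$-functors in the statement preserve finite indexed products, so they agree by the first paragraph. ∎

### 5.2 Pointwise motives are normed

Let $G\colon f_*\mathcal C\to\mathcal D$ be a distributive functor, where $\mathcal C$ and $\mathcal D$ are presentable-stable. Call a restriction-stable class $R$ of morphisms of $\mathcal C$ *$G$-acyclic* if, for every $W\to V$, the functor $G$ inverts each morphism of $\mathcal C(U\times_VW)$ whose components all lie in $R$. Write $\langle R\rangle$ for the closure of $R$ in $\mathcal C^{\Delta^1}$ under parametrised colimits and desuspension.

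The following is a stable variant of the saturation lemmas of [Nar17, HJS].

**Lemma 5.2.1.** *If $f$ has finite degree and $R$ is $G$-acyclic, then so is $\langle R\rangle$. If $R$ contains the identities of a set of generators, then $\langle R\rangle$ contains every morphism inverted by the presentable-stable localisation at $R$.*

*Proof.* By distributivity, adjoining all parametrised colimits of diagrams in an acyclic class gives an acyclic class. Increasing unions of acyclic classes are acyclic, because $U\times_VW$ has finitely many orbits. By transfinite iteration, the closure of an acyclic class under parametrised colimits is acyclic.

Suppose that $R$ is acyclic and closed under parametrised colimits. Then $R\subseteq\Sigma^{-1}R$. Let $d$ be the degree of $f$. Applying Lemma 2.2.1 to the cube generated by $d+1$ copies of $\Sigma^{-1}x\to0$ gives a natural equivalence
$$G(\Sigma^{-1}x)\simeq\lim_{S\neq\emptyset}G(x^{\oplus(|S|-1)}).$$
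So $\Sigma^{-1}R$ is acyclic. Iterating the two operations proves the first claim.

Under the second hypothesis, $\langle R\rangle$ contains all identities. It then contains $0\to M$ whenever $M$ is the cofibre of a map in $R$. Hence it contains $0\to M$ for every $M$ in the kernel of the localisation. A morphism with cofibre $M$ is an extension of $0\to M$ by an identity, so it lies in $\langle R\rangle$ too. ∎

**Construction 5.2.2.** Let $f$ be spectrally idempotent. Then $N_f\mathcal P\simeq\mathrm{PSh}^{\mathrm{st}}(f_*\underline{\mathrm{Cat}}^{\mathrm{perf}})$. So there is a unique distributive functor $\widetilde N_f\colon f_*\mathcal P\to\mathcal P$ with $\widetilde N_f\circ f_*y\simeq y\circ N_f$. Under (SI), it is the Day convolution norm.

**Theorem 5.2.3.** *Suppose that $\mathcal T$ has finite degree and that $f\colon U\to V$ is spectrally idempotent. Then $\widetilde N_f$ preserves $\lambda$-equivalences, for pointwise and for localising motives.*

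*Proof.* Put $G=\lambda\widetilde N_f$. We show that each class of relations defining $\lambda$ is $G$-acyclic. The hypotheses are stable under base change, so it suffices to consider morphisms over $U$.

For $R_\oplus$, let $q\colon J\to U$ be a map in $\mathrm{Fin}_{\mathcal T}$ and let $C\in\mathrm{Cat}^{\mathrm{perf}}_J$. Put $X=f_*J$, with projection $\pi\colon X\to V$, and put $C'=N_f\circ f_*C\in\mathrm{Cat}^{\mathrm{perf}}_X$.

Both $\widetilde N_f$ and $N_f$ are distributive. So $G$ sends $q_!yC\to yq_!C$ to the canonical map $\pi_!\mathcal ZC'\to\mathcal Z\pi_!C'$. Since $\mathcal Z$ preserves finite indexed sums, this map is
$$\operatorname*{colim}_{w\in\mathcal T_{/X}}\mathcal Z(\pi_!w_!w^*C')\longrightarrow\mathcal Z(\pi_!C').$$
It is an equivalence by Theorem 4.2.3, applied to the additive functor $\mathcal Z\pi_!$.

For $R_{\mathrm{spl}}$, apply Proposition 3.1.2 to $N_f$, which is polynomial by Proposition 2.2.4.

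For $R_{\mathrm{loc}}$, recall that $G$ preserves sifted colimits. It thus sends $|yB_\bullet|\to yC$ to $|\mathcal ZN_f(B_\bullet)|\to\mathcal ZN_f(C)$. This is an equivalence in localising motives by Proposition 3.2.5.

For $R_{\mathrm{filt}}$, we may reindex the diagrams on the orbits of $U$ by the product of their index categories. The claim follows because $G$, $N_f$ and $\mathcal Z$ preserve these filtered colimits.

Each of the four classes contains the identities of the generators $yC$. By Lemma 5.2.1, the closure $\langle-\rangle$ of each class defining $\lambda$ is acyclic and contains all identities.

Let $R$ be the union of these closures. A tuple of morphisms in $R$ is a composite of tuples with at most one nonidentity entry, so $R$ is acyclic. By Lemma 5.2.1 again, $\langle R\rangle$ is acyclic and contains all $\lambda$-equivalences. ∎

**Corollary 5.2.4.** *Suppose that $\mathcal T$ satisfies* (SI). *Then each of $\underline{\mathrm{NMot}}^{\mathrm{pw}}$ and $\underline{\mathrm{NMot}}^{\mathrm{loc}}$ has a unique $\mathcal T$-symmetric monoidal structure for which $\lambda$ is $\mathcal T$-symmetric monoidal, and this structure is distributive. The functor $\Psi$ is an equivalence. Connective and nonconnective K-theory are lax $\mathcal T$-symmetric monoidal.*

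*Proof.* By Corollary 2.2.5, Theorem 5.2.3 applies to every map $f$. So the $\lambda$-equivalences are closed under all norms. In particular, the additional relations defining normed motives already hold in pointwise motives, and $\Psi$ is an equivalence.

A Dwyer–Kan localisation at a class closed under norms inherits a unique $\mathcal T$-symmetric monoidal structure [Hil, Prop. 2.3.4]. This structure is distributive, because $\lambda$ preserves colimits and every diagram lifts along $\lambda$.

Finally, the unit functor $\underline{\mathrm{Sp}}\to\underline{\mathrm{NMot}}$ is $\mathcal T$-symmetric monoidal. So its right adjoint $\underline{\mathrm{map}}(\mathcal Z\mathbf 1,-)$ is lax $\mathcal T$-symmetric monoidal. Compose it with $\mathcal Z$ and apply Proposition 5.1.4. ∎

**Remark 5.2.5.** Theorem 5.2.3 also gives individual norms over bases of finite degree which fail (SI). We do not know whether that statement about a single map holds over bases of infinite degree. This does not affect Theorem A, since (SI) implies finite degree.

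### 5.3 Necessity of spectral idempotence

We deduce the converse by exhibiting spectra as a retract of motives.

**Proposition 5.3.1.** *For every atomic orbital $\mathcal T$, there is a $\mathcal T$-functor $\mathrm{THH}\colon\underline{\mathrm{Cat}}^{\mathrm{perf}}\to\underline{\mathrm{Sp}}$ which is fibrewise finitary and localising, preserves finite indexed sums, and sends $\mathbf 1$ to $\mathbb S$.*

*Proof.* The category $\mathrm{PSh}^{\mathrm{st}}(C)$ is dualisable in $\mathrm{Pr}^{\mathrm{st}}_V$, with dual $\mathrm{PSh}^{\mathrm{st}}(C^{\mathrm{op}})$. The localisation $\mathrm{PSh}^{\mathrm{st}}(C)\to\widehat C$ preserves compact objects, so its right adjoint is a section in $\mathrm{Pr}^{\mathrm{st}}_V$. Hence $\widehat C$ is dualisable. We define $\mathrm{THH}(C)\in\mathrm{Sp}_V$ as the trace of its identity.

By [HSS, §§2–3], the trace is a symmetric monoidal functor on dualisable objects and left adjoint 1-morphisms. It is natural in the ambient symmetric monoidal 2-category, and it sends localisation sequences to cofibre sequences. So $F=\mathrm{THH}$ is a $\mathcal T$-functor which is fibrewise symmetric monoidal and localising.

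Let $C_\infty=\operatorname{colim}C_i$ be a filtered colimit. Write $\varphi_{ij}\colon\widehat C_i\to\widehat C_j$ for the transition functors, and put
$$t_{ij}=\mathrm{Tr}(\varphi_{ij}\varphi_{ij}^R)\simeq\mathrm{Tr}(\varphi_{ij}^R\varphi_{ij}).$$
We have $\mathrm{id}\simeq\operatorname{colim}_i\varphi_{i\infty}\varphi_{i\infty}^R$ and $\varphi_{i\infty}^R\varphi_{i\infty}\simeq\operatorname{colim}_j\varphi_{ij}^R\varphi_{ij}$, as can be checked orbit by orbit. The trace preserves colimits of endomorphisms of a fixed object. Hence
$$t_{\infty\infty}\simeq\operatorname{colim}_i\operatorname{colim}_jt_{ij}\simeq\operatorname{colim}_it_{ii},$$
so $F$ is finitary.

It remains to show that $\beta_C\colon F(w_*C)\to w_*F(C)$ is an equivalence for $w\colon W\to V$. Its composite with $w_!F(C)\to F(w_!C)\simeq F(w_*C)$ is the semiadditivity equivalence of $\underline{\mathrm{Sp}}$. So $\beta_C$ is a split epimorphism.

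Take $C=\mathbf 1$, and let $\Delta\colon W\to W\times_VW$ be the diagonal. The Ind-completion of $w_*\mathbf 1$ is $\mathrm{PSh}^{\mathrm{st}}(W)$. It is self-dual, with coevaluation $\Delta_!w^*$ and evaluation $w_!\Delta^*$. Since $\Delta$ is a summand inclusion, $F(w_*\mathbf 1)\simeq w_!\mathbb S$.

Thus $\beta_{\mathbf 1}$ may be identified with a split epimorphism from $w_!\mathbb S$ to itself. By Lemma 2.1.5(2), $\pi_0\mathrm{End}(w_!\mathbb S)$ embeds in a product of integer matrix rings. So one-sided inverses in it are two-sided, and $\beta_{\mathbf 1}$ is an equivalence of commutative algebras.

For general $C$, it follows that $\beta_C$ is a map of $w_*\mathbb S$-modules. The functor $w_*$ is conservative, preserves colimits and satisfies the projection formula. By the Barr–Beck theorem, the category of these modules is therefore $\mathrm{Sp}_W$. The equivalence sends $M$ to the summand of $w^*M$ belonging to the diagonal of $W\times_VW$.

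Since $F$ commutes with $w^*$ and with ordinary finite products, this equivalence sends $\beta_C$ to the identity of $F(C)$. ∎

**Theorem 5.3.2.** *If one of $\underline{\mathrm{Sp}}$, $\underline{\mathrm{NMot}}^{\mathrm{pw}}$ and $\underline{\mathrm{NMot}}^{\mathrm{loc}}$ admits a distributive $\mathcal T$-symmetric monoidal structure, then $\mathcal T$ satisfies* (SI).

*Proof.* Let $\mathcal M$ be the category in question. Then $\underline{\mathrm{Sp}}$ is a retract of $\mathcal M$ in $\underline{\mathrm{Pr}}^L$. For motives, the inclusion classifies $\mathcal Z\mathbf 1$, and the retraction is induced by Proposition 5.3.1.

Let $f\colon U\to V$ be a map in $\mathrm{Fin}_{\mathcal T}$. Since $f_\otimes$ is symmetric monoidal, $\mathcal I=f_\otimes\underline{\mathrm{Sp}}_U$ is an idempotent algebra in $\mathrm{Pr}^L_V$. The unit of $\mathcal M_U$ extends over $\underline{\mathrm{Sp}}_U$, so distributivity gives a unital map $\mathcal I\to f_\otimes\mathcal M_U\to\mathcal M_V$. The composite
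$$\mathcal M_V\longrightarrow\mathcal I\otimes\mathcal M_V\longrightarrow\mathcal M_V\otimes\mathcal M_V\longrightarrow\mathcal M_V$$
is then the identity.

So $\underline{\mathrm{Sp}}_V$ is a retract of an object which is local for the localisation $\mathcal I\otimes-$. It is therefore local itself, which says that $f$ is spectrally idempotent. ∎

Under (SI), stabilisation is a $\mathcal T$-symmetric monoidal localisation of $\underline{\mathrm{Pr}}^L$ [Hil, Prop. 2.2.19], so $\underline{\mathrm{Sp}}$ has a distributive $\mathcal T$-symmetric monoidal structure. Together with Corollaries 2.2.5 and 5.2.4 and Theorem 5.3.2, this proves Theorem A.

### 5.4 Examples

The norm along $\coprod U_i\to V$ is the tensor product of the norms along the maps $U_i\to V$. So it suffices to check (SI) for maps of orbits. The following two examples prove Corollary B.

**Example 5.4.1** (Profinite groups). Let $\mathcal T$ be the category of orbits $G/H$, where $G$ is profinite and $H$ is open. The argument of [HJS] for finite groups applies here, as follows.

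By [BH, §9.2], $\underline{\mathrm{Sp}}$ over $G/H$ is a filtered colimit of copies of pointed $H$-spaces. The transition functors are $S^\rho\wedge-$, for representations $\rho$ of $H$ with open kernel. Pointed spaces are idempotent for the norms [HJS, §4.2], so $N_f$ sends each term to $\underline{\mathrm{Sp}}$. It sends $S^\rho\wedge-$ to the equivalence $S^{\mathrm{Ind}\,\rho}\otimes-$. Since $N_f$ preserves filtered colimits, (SI) follows.

**Example 5.4.2** (Finite lattices). Let $\mathcal T$ be a finite lattice. The functors $\Phi^W$ give an equivalence $\mathrm{Sp}_V\simeq\prod_{W\le V}\mathrm{Sp}$. Indeed, on the mapping spectrum $\bigoplus_{W\le W_1\wedge W_2}\mathbb S$ between two generators, they are given by a unitriangular matrix. The images of the generators also generate the product.

For $f\colon U\le V$, define $\nu\colon f_*\underline{\mathrm{Sp}}\to\underline{\mathrm{Sp}}$ by $\Phi^W\nu(M)=\Phi^{U\wedge W}M$. The functor $\Phi^W$ turns a parametrised colimit over $J$ into a colimit over $J(W)$, and $(f_*J)(W)=J(U\wedge W)$. So $\nu$ is distributive. Since $\nu(\mathbb S)\simeq\mathbb S$, it exhibits $\underline{\mathrm{Sp}}$ as a retract of $N_f\underline{\mathrm{Sp}}$. Then (SI) follows as in Theorem 5.3.2.

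If the lattice is not distributive, then for some $J\le U\le V$ the sieve $f_*J=\{W\le V:U\wedge W\le J\}$ has no greatest element. So Theorem A covers bases over which dependent products of finite $\mathcal T$-sets need not be finite.
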